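\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\SL}{\mathrm{SL}_2}

\title{Irreducible similarity reductions of nonlocal nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine how far the similarity reductions of the nonlocal nonlinear Schr\"odinger equations are solved by Painlev\'e IV. These three nonlocal ODEs were proposed as Painlev\'e type equations, and all three were later reported to reduce to Painlev\'e IV. For the $\mathcal{PT}$-symmetric equation, we identify exactly which transcendents occur. For the reverse time and reverse space-time equations, we show that the reduction holds precisely for the odd solutions, and that the Painlev\'e property fails. Our main result is that, outside a pluripolar (hence null) set of initial values, a solution of either of these two equations satisfies a local ODE of order eight but no algebraic ODE of lower order, even with arbitrary meromorphic coefficients.
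\end{abstract}

\section{Introduction}

Many integrable models of nonlinear waves arise by imposing a symmetry on a larger system. A basic example is the nonlinear Schr\"odinger equation (NLS), which comes from the AKNS system
\begin{equation}\label{akns}
 iq_t=q_{xx}-2q^2r,\qquad -ir_t=r_{xx}-2r^2q
\end{equation}
by setting $r=\sigma q^*$, with $\sigma=\pm1$ and $^*$ the complex conjugate. Ablowitz and Musslimani \cite{AM13,AM17} found three further choices,
\[
 r(x,t)=\sigma q^*(-x,t),\qquad r(x,t)=\sigma q(x,-t),\qquad r(x,t)=\sigma q(-x,-t).
\]
They give the $\mathcal{PT}$-symmetric nonlocal NLS (NNLS), the reverse time NLS (RT NLS) and the reverse space-time NLS (RST NLS).

Ordinary differential equations (ODEs) obtained from integrable equations are expected to be of Painlev\'e type, meaning that their only movable singularities are poles. For \eqref{akns}, the similarity solution $q=(2t)^{-1/2}Q(z)$, $r=(2t)^{-1/2}R(z)$, with $z=x(2t)^{-1/2}$, gives
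\begin{equation}\label{sim}
 Q''+i(zQ)'=2Q^2R,\qquad R''-i(zR)'=2R^2Q.
\end{equation}
In the case of the NLS, this leads \cite{BP,Can} to Painlev\'e IV,
\begin{equation}\label{P4}
 w''=\frac{w'^2}{2w}+\frac32w^3+4\zeta w^2+2(\zeta^2-A)w+\frac Bw,\qquad w=w(\zeta).
\end{equation}
The corresponding ODEs for the nonlocal variants are
\begin{subequations}
\begin{align}
 &\text{NNLS:}& Q''+i(zQ)'&=2\sigma Q(z)^2Q^*(-z),\label{PT}\\
 &\text{RT NLS:}& Q''+i(zQ)'&=2\sigma\kappa Q(z)^2Q(\kappa z),\label{RT}\\
 &\text{RST NLS:}& Q''+i(zQ)'&=2\sigma\kappa Q(z)^2Q(-\kappa z),\label{RST}
\end{align}
\end{subequations}
where $\kappa=\pm i$ records the branch of $(-1)^{-1/2}$.

These were put forward as nonlocal Painlev\'e type equations in \cite{AM13,AM17}, and \cite{AM17} asked how their solutions behave. They reappear as reductions of the shifted nonlocal equations in \cite{AMO}. Peng \cite{Peng} obtained local ODEs from the NNLS by using even similarity variables. The closest work to ours is that of Liu \cite{Liu}, who reduced the whole system \eqref{sim} to \eqref{P4} with $A=1$. Liu regarded this as giving a superset of the solutions of \eqref{PT}--\eqref{RST}, and concluded that these equations define no new functions.

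In this paper, we find the exact range of that reduction and show that nothing of the kind is possible for the general solution of \eqref{RT} or \eqref{RST}. For \eqref{PT}, we replace the superset by necessary and sufficient conditions (Theorem~\ref{thmPT}). For \eqref{RT} and \eqref{RST}, the map $z\mapsto\kappa z$ has order four, and only the odd solutions come from \eqref{sim}. Nearby solutions have movable branching, so these two equations are not of Painlev\'e type (Theorem~\ref{thmodd}).

Our main result (Theorem~\ref{thmmain}) concerns the field $\MM$ of all meromorphic functions on $\CC$. This field contains the elliptic functions and every solution of Painlev\'e I, II and IV. We prove that for almost every solution of \eqref{RT} or \eqref{RST},
\[
 Q,\ Q',\ \dots,\ Q^{(7)}\quad\text{are algebraically independent over }\MM.
\]
This is optimal, since every solution satisfies a local ODE of order eight. It reverses the conclusion of \cite{Liu} for these two equations.

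The proof uses Galois groups of higher variational equations, a method developed by Morales-Ruiz, Ramis and Sim\'o \cite{MRS} and applied to irreducibility by Casale and Weil \cite{CW}. To pass from special initial values to almost all of them, we adapt Gonchar's idea that rapid approximation restricts branching \cite{Gon}, together with its use for holomorphic families by Sadullaev and Chirka \cite{SC}. Branch points for nonlinear functional differential equations are also the subject of the preprint \cite{FDE}, which we do not use.

\section{$\mathcal{PT}$-symmetric similarity solution}

Consider a solution of \eqref{sim} with $QR\not\equiv0$. We first rederive the reduction of \cite{BP,Liu} in a form that can be inverted and that gives the value of $B$. Put $\tilde Q=Q'+izQ$, $\tilde R=R'-izR$ and $N=2QR$. Then \eqref{sim} reads $\tilde Q'=NQ$, $\tilde R'=NR$. Since $N'=2(\tilde QR+Q\tilde R)$, the quantity
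\begin{equation}\label{B}
 B=2N^2-8\tilde Q\tilde R
\end{equation}
is constant. The function $y=Q'/Q+iz$ is not identically zero, and satisfies
\begin{equation}\label{yN}
 N=y'+y^2-izy,\qquad N'=yN+\frac{2N^2-B}{4y}.
\end{equation}
Eliminating $N$ gives
\begin{equation}\label{y}
 y''=\frac{y'^2}{2y}+\frac32y^3-2izy^2+\Big(i-\frac{z^2}2\Big)y-\frac B{4y}.
\end{equation}
This becomes \eqref{P4} with $A=1$ under $y(z)=\lambda w(\lambda z)$, where $\lambda=(-1+i)/2$.

Conversely, given a solution $y$ of \eqref{y}, define $N$ by the first equation of \eqref{yN} and set
\begin{equation}\label{rec}
 Q=\exp\int(y-iz)\,dz,\qquad R=\frac N{2Q}.
\end{equation}
The two equations \eqref{yN} give $\tilde Q'=NQ$ and \eqref{B}. Differentiating \eqref{B} then gives $\tilde R'=NR$, so $(Q,R)$ solves \eqref{sim}.

Every solution of \eqref{P4} is meromorphic on $\CC$, with simple poles of residue $\pm1$. Once the position and residue of a pole are fixed, the only free Laurent coefficient is that of the quadratic term \cite{GLS}. Hence $Q$ and $R$ are meromorphic, and the poles of $Q$ are simple. Also, for each $B$, equation \eqref{y} has at most one odd solution with residue $1$ at the origin. We call it $y_B$. Solutions of Painlev\'e IV with this reflection symmetry are studied in \cite{Kan,GL}.

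Now let $Q$ solve \eqref{PT} on a real interval about $0$, with $Q(0)=a$ and $Q'(0)=b$. Conjugating \eqref{PT} and reversing $z$ shows that $Q$ and $R(z)=\sigma Q^*(-z)$ solve \eqref{sim}, with
\begin{equation}\label{PTdata}
 R(0)=\sigma a^*,\qquad R'(0)=-\sigma b^*.
\end{equation}
The map $(Q,R)\mapsto(\sigma R^*(-z),\sigma Q^*(-z))$ preserves both \eqref{sim} and these data. By uniqueness, \eqref{PTdata} is therefore also sufficient for \eqref{PT}.

If $a\ne0$, we use $N'/N=Q'/Q+R'/R$ to rewrite \eqref{PTdata} as
\[
 N(0)=2\sigma|a|^2,\qquad N'(0)=N(0)\big(y(0)-y(0)^*\big).
\]
The first condition can be met by choosing the constant in \eqref{rec} exactly when $\sigma N(0)>0$. If $a=0$, then $Q$ and $R$ are odd by uniqueness, so $y=y_B$ with $B=8\sigma|b|^2$. We have shown the following.

\begin{theorem}\label{thmPT}
For each $(a,b)\neq(0,0)$, equation \eqref{PT} has a unique local solution with $Q(0)=a$ and $Q'(0)=b$. It is given by \eqref{rec}, where $y$ solves \eqref{y} with $B=8(|a|^4+\sigma|b|^2)$. A solution $y$ of \eqref{y} occurs in this way if and only if either
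\begin{enumerate}
\item[(i)] $y$ is holomorphic at $0$, $\sigma N(0)>0$ and $N'(0)=2iN(0)\operatorname{Im}y(0)$, where $N=y'+y^2-izy$; or
\item[(ii)] $y=y_B$ and $\sigma B>0$.
\end{enumerate}
\end{theorem}

\section{Odd reverse time solution}

Consider next \eqref{RT} and \eqref{RST}. They couple values of $Q$ on perpendicular lines, so by a solution we mean one that is holomorphic near $z=0$. Take $\omega=-\kappa$ in \eqref{RT} and $\omega=\kappa$ in \eqref{RST}. Replacing $Q$ by $iQ$ changes the sign of the cubic term, so every case is equivalent to
\begin{equation}\label{E}
 Q''+i(zQ)'=2\omega Q(z)^2Q(z/\omega),\qquad Q(0)=a,\quad Q'(0)=b,
\end{equation}
with $\omega=\pm i$.

The four functions $Q_k(z)=\omega^kQ(\omega^{-k}z)$, $k\in\mathbb Z/4\mathbb Z$, satisfy the local system
\begin{equation}\label{cyc}
 Q_k''+(-1)^ki(zQ_k)'=2Q_k^2Q_{k+1},\qquad Q_k(0)=\omega^ka,\quad Q_k'(0)=b.
\end{equation}
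Conversely, \eqref{cyc} is invariant under $Q_k(z)\mapsto\omega Q_{k-1}(z/\omega)$. Its unique solution is fixed by this map, so $Q_0$ solves \eqref{E}. Thus \eqref{E} has exactly one solution for each $(a,b)\in\CC^2$, and this solution depends holomorphically on $(a,b)$. If $Q\not\equiv0$, then \eqref{cyc} expresses $Q_{k+1}$ rationally in $z,Q_k,Q_k',Q_k''$. Hence
\begin{equation}\label{field}
 Q_k,\ Q_k'\in\CC(z,Q,Q',\dots,Q^{(7)})\qquad(0\le k\le3),
\end{equation}
and $Q_4=Q_0$ is a local ODE of order eight for $Q$.

The first equation of \eqref{sim} forces $R=Q_1$. The second then holds if and only if $Q_2=Q_0$. Since $Q_2(z)=-Q(-z)$, this says that $Q$ is odd. By uniqueness in \eqref{cyc}, it is equivalent to $a=0$. In that case \eqref{B} gives $B=-8b^2$ and $y=y_B$. For example, $b=1/3$ gives $Q=\frac13ze^{-iz^2/3}$, which corresponds to the rational solution $w=1/\zeta-2\zeta/3$ of \eqref{P4}.

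The oddness condition, which is absent from \cite{Liu}, has a simple meaning. Equation \eqref{E} expresses the nonlocal NLS for $t>0$, while the second equation of \eqref{sim} expresses it for $t<0$. Only the odd profiles satisfy both. What follows therefore concerns the ODEs \eqref{RT} and \eqref{RST}, and does not conflict with the integrability of \eqref{akns}.

To see what happens when $a\neq0$, put $D_0=Q_0-Q_2$ and $D_1=Q_1-Q_3$. Then
\begin{equation}\label{D}
\begin{aligned}
 D_0''+i(zD_0)'&=2(Q_0+Q_2)Q_1D_0+2Q_2^2D_1,\\
 D_1''-i(zD_1)'&=-2Q_3^2D_0+2(Q_1+Q_3)Q_2D_1.
\end{aligned}
\end{equation}
Suppose that some meromorphic continuation of $Q$ has a simple pole at $z_0$, with residue $\alpha$. By \eqref{cyc}, all of $Q_0,\dots,Q_3$ have simple poles there, with residues $\alpha,\alpha^{-1},\alpha,\alpha^{-1}$. Viewed as a linear system, \eqref{D} then has a regular singularity at $z_0$. Its exponents $\rho$ are those for which $\rho(\rho-1)$ is an eigenvalue of
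\[
 \begin{pmatrix}4&2\alpha^2\\-2\alpha^{-2}&4\end{pmatrix},
 \qquad\text{that is,}\qquad \rho(\rho-1)=4\pm2i.
\]
No exponent is real, so no nonzero solution of \eqref{D} is single-valued around $z_0$. But $D_0$ and $D_1$ are meromorphic at $z_0$. They must vanish, and so $a=0$.

Now fix an odd solution with a pole $z_0$. Take a loop based at $0$ that avoids the poles of the $Q_k$, runs to a small circle about $z_0$, goes once around it and returns. As $a\to0$ with $b$ fixed, $(D_0,D_1)/a$ converges along this loop to a solution of \eqref{D} whose coefficients are those of the odd solution. The limit is nonzero, because $D_0(0)=2a$. It is therefore changed by the loop, and so is $(D_0,D_1)$ for all small $a\ne0$. By \eqref{field}, so is $Q$.

Finally, such poles exist and move with $b$. Following Painlev\'e's $\alpha$-method, put
\[
 z=\epsilon x,\qquad U_k(x)=\epsilon Q_k(\epsilon x),\qquad (a,b)=(\delta/\epsilon,\epsilon^{-2}),
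\]
where from now on $x$ is a complex variable. Then \eqref{cyc} becomes
\begin{equation}\label{U}
 U_k''+(-1)^ki\epsilon^2(xU_k)'=2U_k^2U_{k+1},\qquad U_k(0)=\omega^k\delta,\quad U_k'(0)=1.
\end{equation}
At $\delta=\epsilon=0$, every $U_k$ equals the elliptic function $f$ defined by
\[
 f'^2=1+f^4,\qquad f(0)=0,\quad f'(0)=1.
\]
Its poles are simple, with residues $\pm1$. The integral of $U_0$ around a small circle about such a pole $x_0$ stays nonzero for $\delta=0$ and small $\epsilon$. So for large $b$, the odd solution has a pole at $z=b^{-1/2}(x_0+o(1))$. We summarise as follows.

\begin{theorem}\label{thmodd}
A nonzero solution of \eqref{E} is the first component of a solution of \eqref{sim} if and only if $a=0$, that is, if and only if it is odd. It is then given by \eqref{rec} with $y=y_B$ and $B=-8b^2$. If $a\neq0$, no continuation of $Q$ has a simple pole. If the odd solution has a pole, as it does for all large $b$, then $Q$ is multivalued around that point for all small $a\ne0$. In particular, \eqref{RT} and \eqref{RST} are not of Painlev\'e type.
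\end{theorem}

\section{Large amplitude solution}\label{secvar}

Consider \eqref{U} with $\epsilon=0$. The equations are now invariant under $k\mapsto k+1$, so $U_k(x;\delta)=U_0(x;\omega^k\delta)$, and we can expand
\begin{equation}\label{exp}
 U_k=f+\sum_{m\ge1}\omega^{km}\delta^m\phi_m,\qquad \phi_1(0)=1.
\end{equation}
Write $s=f^2$, $c_m=4+2\omega^m$ and $L_m=d^2/dx^2-c_ms$. Comparing powers of $\delta$ gives
\begin{equation}\label{var}
\begin{aligned}
 L_1\phi_1&=0,\\
 L_2\phi_2&=F_2:=2(1+2\omega)f\phi_1^2,\\
 L_3\phi_3&=F_3:=4\omega f\phi_1\phi_2+2\omega\phi_1^3,\\
 L_4\phi_4&=F_4:=4f\phi_1\phi_3-2f\phi_2^2+2(2\omega-1)\phi_1^2\phi_2.
\end{aligned}
\end{equation}
Since $s'^2=4s^3+4s$, the function $s$ is a translate of a Weierstrass $\wp$ function. Let $\Lambda$ be its period lattice and $S$ its set of poles, which is a single coset of $\Lambda$. Near a point $x_0\in S$ we write $\tau=x-x_0$.

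We prove the following statement in turn for $m=1,2,3,4$.
\begin{quote}
$(\mathrm I_m)$ \emph{For every solution of the first $m$ equations of \eqref{var} that is holomorphic near a point outside $S$ and has $\phi_1\not\equiv0$, the functions $\phi_1,\phi_1',\dots,\phi_m,\phi_m'$ are algebraically independent over $\MM$.}
\end{quote}
Let $K_m$ be the field these functions generate over $\MM$. All our fields consist of meromorphic germs, so their constants are $\CC$.

We use standard Picard--Vessiot theory \cite[Chapter 1]{vdPS}. In particular, all solutions of a linear equation are Liouvillian exactly when the identity component of its Galois group is solvable. Every proper algebraic subgroup of $\SL=\SL(\CC)$ has solvable identity component. We also use Ostrowski's theorem \cite{Ost,Kol}: if $W_1'$ and $W_2'$ lie in a differential field $K$, and $W_1,W_2$ are algebraically dependent over $K$, then a nontrivial constant linear combination of $W_1,W_2$ lies in $K$.

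\paragraph{The homogeneous equations.}
The function $s$ has one double zero per cell. Since $f''=2f^3$ vanishes there, $1/s$ has no residue. So $1/s$ has a primitive $J\in\MM$, with one simple pole per cell. No elliptic function has this property, so for some $\ell\in\Lambda$ the constant $J(x+\ell)-J(x)$ is nonzero. As $c_2=2$ and $c_4=6$, direct substitution gives
\[
 \ker L_2=\langle f,\ fJ\rangle,\qquad \ker L_4=\langle f',\ xf'+f\rangle.
\]
Both spaces lie in $\MM$.

At each point of $S$, the operator $L_1$ has Frobenius solutions $\eta_\pm$ with exponents $\rho$ and $1-\rho$, where $2\rho-1=\sqrt{17+8\omega}$. Likewise $L_3$ has Frobenius solutions $\xi_\pm$ with exponents $\rho^*$ and $1-\rho^*$. The number $\rho$ is not real, and
\[
 (2\operatorname{Re}\rho-1)^2=\tfrac12\big(17+\sqrt{353}\big)
\]
is irrational. It follows that
\begin{equation}\label{Qind}
 1,\ \rho,\ \rho^*\quad\text{are linearly independent over }\mathbb Q.
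\end{equation}

\paragraph{First order.}
Let $G\subset\SL\times\SL$ be the joint Galois group of $L_1$ and $L_3$ over $\MM$, with projections $G_1$ and $G_3$. A simple loop around a point of $S$ acts diagonally on the Frobenius solutions, with eigenvalues $e^{\pm2\pi i\rho}$ and $e^{\pm2\pi i\rho^*}$. By \eqref{Qind}, its powers are Zariski dense in a product $T_1\times T_3$ of maximal tori. Such loops generate the fundamental group of $\CC\setminus S$, so all monodromy lies in the identity component of $G$.

Suppose $G_1\neq\SL$. By the Lie--Kolchin theorem, the monodromy has a common eigenvector $\eta\in\ker L_1$. Near each point of $S$, it is a multiple of $\eta_+$ or $\eta_-$. So $u=\eta'/\eta$ lies in $\MM$. It has residue $\rho$ or $1-\rho$ at each point of $S$, and residue $1$ at each zero of $\eta$ outside $S$.

There are at most two such functions $u$, and translations by $\Lambda$ permute them. Hence $u$ is elliptic with periods $2\Lambda$. Summing its residues over a cell gives
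\[
 j\rho+(4-j)(1-\rho)+n=0
\]
for some integers $j,n\ge0$. The imaginary part forces $j=2$, and then $2+n=0$, which is impossible. Thus $G_1=\SL$, and in the same way $G_3=\SL$. The kernel of $G\to G_1$ is a normal subgroup of $G_3$ containing $T_3$, so
\begin{equation}\label{G}
 G=\SL\times\SL.
\end{equation}

A polynomial relation between $\phi_1$ and $\phi_1'$ over $\MM$ would now hold for every nonzero solution of $L_1$, since $G_1$ is transitive on these. At an ordinary point, their values and derivatives are arbitrary. So the relation is trivial, and $(\mathrm I_1)$ holds.

\paragraph{Reduction to quadratic forms.}
Assume $(\mathrm I_m)$ for some $m\le3$. Then $\mathcal R=\MM[\phi_1,\phi_1',\dots,\phi_m,\phi_m']$ is a polynomial ring, closed under differentiation. Suppose that $\psi\in K_m$ satisfies
\begin{equation}\label{psi}
 \mathcal L\psi=hF_{m+1},\qquad\text{where }h\in\MM\text{ and }\mathcal L=d/dx\text{ or }L_3.
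\end{equation}

We first show that $\psi\in\mathcal R$. Let $\Pi$ be an irreducible factor of its denominator. If $\Pi$ did not divide $\Pi'$, each differentiation would raise the order of the pole along $\Pi$ by one, contradicting \eqref{psi}. So $\Pi'=\chi\Pi$ with $\chi\in\mathcal R$. This is an identity of polynomials, and therefore holds along every solution of the first $m$ equations. At a generic $x$, the zero set of $\Pi$ is a hypersurface in $\CC^{2m}$, so it contains a point with $(\phi_1,\phi_1')\ne(0,0)$. Then $\Pi$ vanishes along the solution through that point, contradicting $(\mathrm I_m)$.

Give $\phi_j$ and $\phi_j'$ weight $j$. Differentiation preserves weight, so we may take $\psi$ to have weight $m+1$. It then has no terms of degree $0$ or $1$. The terms $F_j$ in the rule $\phi_j''=c_js\phi_j+F_j$ raise the degree, so they do not affect the quadratic part of \eqref{psi}.

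Let $\Psi$ be the sum of the terms of $\psi$ of the form $g\,\phi_1^{(j)}\phi_m^{(k)}$, with $g\in\MM$ and $j,k\in\{0,1\}$. Comparing terms of this form in \eqref{psi}, and dividing $\Psi$ by a nonzero constant, we obtain
\begin{equation}\label{quad}
 \mathcal L\,\Psi(\eta,\theta)=hf\eta\theta\qquad\text{for all }\eta\in\ker L_1,\ \theta\in\ker L_m.
\end{equation}
Here $\Psi$ is bilinear in $(\eta,\eta')$ and $(\theta,\theta')$, with coefficients in $\MM$. When $m=1$, we have polarised a quadratic form. The remaining steps consist of ruling out \eqref{quad}.

\paragraph{Second order.}
Let $h_1,h_2$ be a basis of $\ker L_2$, and put $W_j=h_j\phi_2'-h_j'\phi_2$. Then
\[
 K_2=K_1(W_1,W_2),\qquad W_j'=h_jF_2\in K_1.
\]
If $(\mathrm I_2)$ fails, Ostrowski's theorem gives \eqref{psi} with $m=1$, $\mathcal L=d/dx$ and $h=f(\alpha+\beta J)\ne0$, for some constants $\alpha,\beta$.

At each point of $S$, the function $\Psi(\eta_+,\eta_-)$ is single-valued, because the two exponents add to $1$. So its derivative $hf\eta_+\eta_-$ has no residue. Now $f\eta_+\eta_-$ is holomorphic and nonzero there, and $h$ has at most a simple pole. Hence $h$ has no pole, and $\alpha+\beta J$ vanishes on all of $S$. Since $J$ is not constant on $S$, we get $\alpha=\beta=0$. This contradiction proves $(\mathrm I_2)$.

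\paragraph{Two obstructions.}
Call $g\in\MM$ \emph{exact} if there is a form
\[
 \Omega=\Omega_{00}\eta\xi+\Omega_{10}\eta'\xi+\Omega_{01}\eta\xi'+\Omega_{11}\eta'\xi',\qquad\Omega_{jk}\in\MM,
\]
with $\Omega'=g\eta\xi$ for all $\eta\in\ker L_1$ and $\xi\in\ker L_3$. Written out, this means
\begin{equation}\label{Om}
\begin{aligned}
 \Omega_{00}'+c_1s\Omega_{10}+c_3s\Omega_{01}&=g,&\qquad \Omega_{00}+\Omega_{10}'+c_3s\Omega_{11}&=0,\\
 \Omega_{10}+\Omega_{01}+\Omega_{11}'&=0,& \Omega_{00}+\Omega_{01}'+c_1s\Omega_{11}&=0.
\end{aligned}
\end{equation}
The exact functions form a complex vector space, invariant under translation by $\Lambda$. It contains $s$, with form $(\eta'\xi-\eta\xi')/(4\omega)$. Conversely, if $\Omega_{11}=0$, then \eqref{Om} shows that $\Omega_{00}=0$ and that $\Omega_{10}=-\Omega_{01}$ is constant. Thus
\begin{equation}\label{O11}
 \Omega_{11}=0\quad\Longrightarrow\quad g\in\CC s.
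\end{equation}

Near a point of $S$, each of the four functions $\Omega(\eta_\pm,\xi_\pm)$ is a meromorphic function times a power of $\tau$. By \eqref{Qind}, that power is not an integer. No constant of integration can therefore occur, and $\Omega$ is uniquely determined by $g$. For the same reason, if $g=O(\tau^n)$, then
\[
 \Omega_{00}+\Omega_{10}\frac{\eta'}{\eta}+\Omega_{01}\frac{\xi'}{\xi}+\Omega_{11}\frac{\eta'\xi'}{\eta\xi}=O(\tau^{n+1})
\]
for all four choices $\eta=\eta_\pm$, $\xi=\xi_\pm$. The two limits of $\tau\eta_\pm'/\eta_\pm$ are distinct, as are those of $\tau\xi_\pm'/\xi_\pm$. Solving these four linear equations gives
\begin{equation}\label{ord}
 \Omega_{jk}=O(\tau^{n+1+j+k}).
\end{equation}
At a point outside $S$ where $g$ is holomorphic, every $\Omega(\eta,\xi)$ is holomorphic, and hence so is every $\Omega_{jk}$.

Suppose that $sJ$ is exact. It is holomorphic outside $S$, and translation by $\Lambda$ changes it by constant multiples of $s$. By uniqueness, $\Omega_{11}$ is $\Lambda$-periodic. By \eqref{ord} with $n=-2$, it is entire and vanishes on $S$. So $\Omega_{11}=0$, contradicting \eqref{O11}.

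Suppose that $s'$ is exact. By uniqueness, all the $\Omega_{jk}$ are $\Lambda$-periodic. By \eqref{ord} with $n=-3$, the functions $\Omega_{10}$ and $\Omega_{01}$ have at most one simple pole per cell, so they are constant. Subtracting the two right-hand equations of \eqref{Om} gives $\Omega_{11}=0$, again contradicting \eqref{O11}. We conclude that
\begin{equation}\label{nonexact}
 \text{neither $sJ$ nor $s'$ is exact.}
\end{equation}

\paragraph{Third order.}
The equation $L_3\psi=F_3$ has no solution in $K_2$. Otherwise, \eqref{quad} with $h=1$ and $\theta=fJ$ would give an expression $\Phi$, linear in $\eta,\eta'$ over $\MM$, with $L_3\Phi=sJ\eta$. Then $(\xi\Phi'-\xi'\Phi)'=sJ\eta\xi$ for all $\xi\in\ker L_3$, contradicting \eqref{nonexact}.

Let $E$ be the Picard--Vessiot field of $L_1$ over $\MM$. By \eqref{G}, the Galois group of $L_3$ over $E$ is $\SL$. Since $K_2\subset E(W_1,W_2)$, which is obtained from $E$ by integration, the solutions of $L_3$ cannot all be Liouvillian over $K_2$. So the group of $L_3$ over $K_2$ is also $\SL$.

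The Galois group $\Gamma$ of $L_3\psi=F_3$ over $K_2$ therefore acts on the affine plane of solutions with linear part $\SL$. Its subgroup of translations is $\SL$-invariant, so it is trivial or the whole plane. If it were trivial, then $\Gamma\cong\SL$, and the unique fixed point of the central element $-1$ would be fixed by all of $\Gamma$. That point would be a solution in $K_2$, which we have excluded.

Hence $\Gamma$ contains all translations. Any relation between $\phi_3$ and $\phi_3'$ over $K_2$ then holds for $\phi_3+\xi$ with every $\xi\in\ker L_3$, and so is trivial. This proves $(\mathrm I_3)$.

\paragraph{Fourth order.}
If $(\mathrm I_4)$ fails, Ostrowski's theorem applies as at second order. It gives \eqref{psi} with $m=3$, $\mathcal L=d/dx$ and $h=\alpha f'+\beta(xf'+f)\ne0$. By \eqref{quad}, the function
\[
 hf=\tfrac12(\alpha+\beta x)s'+\beta s
\]
is exact, and hence so is $(\alpha+\beta x)s'$. If $\beta=0$, then $s'$ is exact. If $\beta\neq0$, translating by a nonzero period and subtracting shows the same. This contradicts \eqref{nonexact}, so $(\mathrm I_4)$ holds.

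\section{General reverse time solution}

Consider now \eqref{E} with arbitrary initial values $p=(a,b)$. Fix a degree $d$, and let $g_1(p,z),\dots,g_n(p,z)$ be all the monomials of degree at most $d$ in the eight functions $Q_k,Q_k'$. Let $X_d\subset\CC^2$ be the set of $p$ for which these monomials are linearly dependent over $\MM$.

We show that $X_d$ is pluripolar. This means that it lies locally in the set where some plurisubharmonic function, not identically $-\infty$, equals $-\infty$. Pluripolar sets have Lebesgue measure zero, and countable unions of them are pluripolar.

\paragraph{One solution with many branches.}
Let $\mu_1,\dots,\mu_n$ be the monomials of degree at most $d$ in the functions $\phi_1,\phi_1',\dots,\phi_4,\phi_4'$ of \eqref{exp}. They continue along every path in $\CC\setminus S$. By variation of constants in \eqref{var}, near a point of $S$ every branch is a finite sum
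\begin{equation}\label{nil}
 \sum_{\alpha,j}\tau^\alpha(\log\tau)^jm_{\alpha j}(\tau),\qquad 0\le\operatorname{Re}\alpha<1,
\end{equation}
with each $m_{\alpha j}$ meromorphic at $\tau=0$.

Write $\mu^\gamma$ for the continuation of $\mu$ along $\gamma$. We claim that there are loops $\gamma_1,\dots,\gamma_n$ based at $0$ with $\det(\mu_j^{\gamma_l})\not\equiv0$. The argument is that of Schlesinger's density theorem. If there are no such loops, then there is a nontrivial relation $\sum_jr_j\mu_j^\gamma=0$, valid for all loops $\gamma$, with coefficients in the field generated by all the branches. Take such a relation with as few terms as possible, and with one coefficient equal to $1$.

Continuing this relation around a loop and subtracting gives a shorter one, which must be trivial. So the $r_j$ are single-valued and meromorphic on $\CC\setminus S$. Near a point of $S$, each $r_j$ is a quotient of two sums \eqref{nil}. The functions $\tau^\alpha(\log\tau)^j$ are linearly independent over the single-valued meromorphic functions on a punctured disc. Comparing coefficients shows that $r_j$ is meromorphic at $\tau=0$. Thus $r_j\in\MM$, contradicting $(\mathrm I_4)$, and the claim follows.

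Extend the loops to paths ending at a common point $x_1$ where the determinant is nonzero. The $n$ final values of $(\phi_m,\phi_m')_{m\le4}$ are then points of $\CC^8$ that lie on no common hypersurface of degree at most $d$. This condition is open, and is preserved by invertible affine maps.

For $\epsilon=0$ and small $\delta$, the solution of \eqref{U} continues along the same paths, and \eqref{exp} gives
\[
 \frac1{4\delta^m}\sum_{k=0}^3\omega^{-km}(U_k-f)=\phi_m+O(\delta^4),\qquad m=1,\dots,4,
\]
together with the corresponding formulas for the derivatives. For fixed $\delta\neq0$, the left sides at $x_1$ define an invertible affine map of $(U_k,U_k')\in\CC^8$. It is the same map for all $n$ paths, because $f$ is single-valued. So for a fixed small $\delta\ne0$, the $n$ final values of $(U_k,U_k')$ also lie on no hypersurface of degree at most $d$. By continuity, this remains true for small $\epsilon\neq0$.

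Returning to the variable $z$, we have found initial values $p_0=(\delta/\epsilon,\epsilon^{-2})$, and $n$ paths $\gamma_l$ from $0$ to a point $z_1$, such that
\begin{equation}\label{det}
 \det\big(g_j^{\gamma_l}(p_0,z_1)\big)\neq0.
\end{equation}

\paragraph{A sequence of plurisubharmonic functions.}
Let $\mathcal B\subset\CC^2$ be any ball centred at $p_0$. By the local existence theorem for \eqref{cyc}, the $g_j$ are holomorphic and bounded on the product of $\mathcal B$ with a disc about $z=0$. Rescale $z$, and multiply all the $g_j$ by a constant, so that $\sum|g_j|^2\le1$ on $\mathcal B\times\{|z|<2\}$. This affects neither $X_d$ nor \eqref{det}.

Let $\|\cdot\|$ be the $L^2$ norm for normalised arc length on $|z|=1$. Let $\mathcal P_\nu$ be the space of $n$-tuples $P$ of polynomials of degree less than $2\nu$, which has dimension $2n\nu$. Define
\[
 T_\nu(p):\mathcal P_\nu\to L^2,\qquad P\mapsto\sum_jP_j\,g_j(p,\cdot).
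\]
All $2n\nu$ singular values of $T_\nu(p)$ are at most $1$. Let $u_\nu(p)\le0$ be $\nu^{-2}$ times the logarithm of their product. That product is the norm of the exterior product of the images of a fixed orthonormal basis. This exterior product depends holomorphically on $p$, so $u_\nu$ is plurisubharmonic on $\mathcal B$.

\paragraph{Lower bound at $p_0$.}
In this paragraph, $C>1$ denotes constants independent of $\nu$ and $P$. Take $\|P\|=1$, and put $Z=T_\nu(p_0)P$ and $t=\|Z\|\le1$. Cauchy's formula gives $|Z|\le2t$ on $|z|\le1/2$.

The function $Z$ continues along each $\gamma_l$ through a fixed chain of discs, on which it is bounded by $C^\nu$. Applying the three circles theorem along these chains gives
\[
 |Z^{\gamma_l}|\le C^\nu t^{\vartheta},\qquad l=1,\dots,n,
\]
on a fixed disc $\Delta$ about $z_1$, with a fixed $\vartheta>0$. By \eqref{det}, we may choose $\Delta$ so that the matrix $(g_j^{\gamma_l})$ has a bounded inverse there. The $P_j$ are single-valued, so it follows that $|P|\le C^\nu t^\vartheta$ on $\Delta$.

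On the other hand, polynomials of degree less than $2\nu$ satisfy $\|P\|\le C^\nu\sup_\Delta|P|$. Hence $t\ge C^{-\nu}$. Every singular value of $T_\nu(p_0)$ is thus at least $C^{-\nu}$, and
\begin{equation}\label{low}
 u_\nu(p_0)\ge-2n\log C\qquad\text{for all }\nu.
\end{equation}

\paragraph{Upper bound on $X_d$.}
Let $p\in X_d\cap\mathcal B$. Clearing denominators gives $\sum H_jg_j(p,\cdot)=0$, where $H=(H_j)$ is a nonzero tuple of entire functions. After dividing out finitely many common zeros, we may assume that $|H|\ge2c>0$ on the unit circle.

Let $H^{[\nu]}$ consist of the Taylor terms of $H$ of degree less than $\nu$, and put $e_\nu=\max_{|z|=1}|H-H^{[\nu]}|$. Since $H$ is entire, $e_\nu^{1/\nu}\to0$. For large $\nu$ and every scalar polynomial $\beta$ of degree less than $\nu$, the tuple $\beta H^{[\nu]}$ lies in $\mathcal P_\nu$ and satisfies
\[
 \|\beta H^{[\nu]}\|\ge c\|\beta\|,\qquad \|T_\nu(p)(\beta H^{[\nu]})\|\le e_\nu\|\beta\|.
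\]
These tuples form a subspace of dimension $\nu$. By the min-max principle, at least $\nu$ singular values are at most $e_\nu/c$. The others are at most $1$, so
\begin{equation}\label{up}
 u_\nu(p)\le\nu^{-1}\log(e_\nu/c)\longrightarrow-\infty.
\end{equation}

\paragraph{The exceptional set.}
Bedford and Taylor \cite[Theorem 7.1]{BT} proved that the supremum of a family of plurisubharmonic functions that is bounded above agrees, outside a pluripolar set, with its upper semicontinuous regularisation. This regularisation is plurisubharmonic. Let $v_j$ be the regularisation of $\sup_{\nu\ge j}u_\nu$.

The $v_j$ decrease to a plurisubharmonic function $v$, and $v(p_0)>-\infty$ by \eqref{low}. By \eqref{up}, $v=-\infty$ on $X_d\cap\mathcal B$ apart from a pluripolar set. So $X_d\cap\mathcal B$ is pluripolar. Taking the union over balls of integer radius and over all $d$, we find that $X=\bigcup_dX_d$ is pluripolar.

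For $p\notin X$, the eight functions $Q_k,Q_k'$ are algebraically independent over $\MM$. By \eqref{field}, the field $\MM(Q,Q',\dots,Q^{(7)})$ then has transcendence degree eight. This is our main result.

\begin{theorem}\label{thmmain}
Fix $\sigma=\pm1$, $\kappa=\pm i$, and one of the equations \eqref{RT}, \eqref{RST}. There is a pluripolar set $X\subset\CC^2$ such that, whenever $(Q(0),Q'(0))\notin X$, the functions $Q,Q',\dots,Q^{(7)}$ are algebraically independent over the field of meromorphic functions on $\CC$. The least order of an algebraic ODE with meromorphic coefficients satisfied by such a solution is exactly eight.
\end{theorem}

In particular, $Q'/Q$, which solves a second order equation in the Painlev\'e IV case, here satisfies no such equation of order less than seven. Nor is $Q$ algebraic over any differential field of transcendence degree at most seven over $\MM$. For example, it cannot be written algebraically in terms of any number of elliptic functions and Painlev\'e I, II and IV transcendents. This remains so if we also allow one quadrature, and three solutions of arbitrary second order algebraic ODEs together with their derivatives.

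\section{Conclusion}

The three nonlocal similarity equations fall into two classes. The $\mathcal{PT}$-symmetric equation is solved completely by an explicit family of Painlev\'e IV transcendents. The reverse time and reverse space-time equations come from the AKNS similarity system only when $Q(0)=0$. They are not of Painlev\'e type, and almost all of their solutions have order exactly eight over the meromorphic functions.

We have not determined the exceptional set $X$ exactly. It contains the line $Q(0)=0$, and a natural next step is to decide whether any solution off this line is meromorphic on $\CC$. By Theorem~\ref{thmodd}, such a solution could have no simple poles. The method may also apply to other reductions in which time reversal acts on the similarity variable as a rotation of order greater than two.

\end{document}
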